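# A maximum principle for the joint extremes of diagonal stochastic recurrence equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mentemeier and Wintenberger proved that the stationary solution of a diagonal stochastic recurrence equation is regularly varying under vector scaling, and that coordinates with different coefficients are asymptotically independent. We give a short proof of their full theorem. Asymptotic independence follows from one use of the fixed-point equation: a finite constant $K$ that controls the joint tail satisfies $K\le qK$ with $q<1$. The only results on stochastic recursions that we quote are two one-dimensional theorems from Goldie's 1991 paper.

## 1. Introduction

### 1.1 The theorem

Let $(\mathbf A_t,\mathbf Q_t)_{t\in\mathbb Z}$ be i.i.d., where $\mathbf A_t$ is a real diagonal $d\times d$ matrix and $\mathbf Q_t\in\mathbb R^d$. Consider
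$$\mathbf X_t=\mathbf A_t\mathbf X_{t-1}+\mathbf Q_t .$$
We write $A_i$ for the diagonal entries of $\mathbf A_1$, and $Q_i$, $X_i$ for the coordinates of $\mathbf Q_1$, $\mathbf X_0$.

Call a real random variable $N$ *$\kappa$-critical* if $\mathbb E|N|^\kappa=1$, $\mathbb E|N|^\kappa\log^+|N|<\infty$, and the law of $\log|N|$ given $N\ne0$ is non-arithmetic. We assume the usual Kesten–Goldie conditions.

**(H)** For each $i$ there is $\alpha_i>0$ such that $A_i$ is $\alpha_i$-critical, $\mathbb E|Q_i|^{\alpha_i}<\infty$, and $\mathbb P(A_ix+Q_i=x)<1$ for all $x\in\mathbb R$.

The stationary solution is then $\mathbf X_t=\sum_{k\ge0}\mathbf A_t\cdots\mathbf A_{t-k+1}\mathbf Q_{t-k}$. In particular, $\mathbf X_0$ is independent of $(\mathbf A_t,\mathbf Q_t)_{t\ge1}$.

Let $\|\cdot\|$ be the max-norm and $S$ its unit sphere. Put
$$\|x\|_\alpha=\max_i|x_i|^{\alpha_i},\qquad v^{-1/\alpha}x=(v^{-1/\alpha_i}x_i)_{i\le d}\quad(v>0).$$
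Partition $\{1,\dots,d\}$ into *blocks* $I_1,\dots,I_r$, where $i$ and $j$ share a block exactly when $|A_i|^{\alpha_i}=|A_j|^{\alpha_j}$ a.s. Let $S_\ell$ be the set of points of $S$ whose coordinates outside $I_\ell$ vanish.

**Theorem 1.** Assume (H).

**(a)** As $u\to\infty$, $u\,\mathbb P(|X_i|^{\alpha_i}>u)\to a_i\in(0,\infty)$. If $i$ and $j$ lie in different blocks, then
$$u\,\mathbb P\big(|X_i|>u^{1/\alpha_i},\ |X_j|>u^{1/\alpha_j}\big)\to0 .$$

**(b)** As $u\to\infty$, $u\,\mathbb P(\|\mathbf X_0\|_\alpha>u)\to c\in(0,\infty)$. For every $t\ge0$, the law of
$$\|\mathbf X_0\|_\alpha^{-1/\alpha}(\mathbf X_0,\dots,\mathbf X_t)\quad\text{given }\|\mathbf X_0\|_\alpha>u$$
converges weakly to that of $(\Theta_0,\dots,\Theta_t)$. Here $\Theta_0$ is independent of $(\mathbf A_k)_{k\ge1}$, and
$$\Theta_0\in S_1\cup\dots\cup S_r\ \text{ a.s.},\qquad \Theta_k=\mathbf A_k\Theta_{k-1}\quad(k\ge1).$$

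In the terminology of [MW], the process is *vector scaling regularly varying* (VSRV), with spectral tail process $(\Theta_t)$. Section 4 checks that Theorem 1 contains the main theorem of [MW] in each of its three forms, Theorems 1.1, 4.1 and 6.1.

### 1.2 Earlier results and proofs

The marginal tails are due to Kesten [K] and Goldie [G].

**Mentemeier and Wintenberger [MW]** proved the theorem for $A_i=b_i+c_iM$, under ordering conditions on the coefficients and a condition on the ratios $Q_j/Q_i$. They use an exponential change of measure, a precise estimate for a first-passage time, and conditional large deviations. They quote [BDGHU] for a single block and [JS] for the tail process.

**Damek [D]** treated general diagonal matrices and identified the blocks defined above. She assumes $\mathbb E|Q_i|^{\alpha_i+\sigma}<\infty$ for some $\sigma>0$, allows the additive term to depend on the solution, and also obtains a rate of decay. Her single-block proof extends [BDGHU]. It uses a renewal theorem on $\mathbb R\times\mathbb Z_2^n$, verifies direct Riemann integrability, constructs a tail measure, and decomposes it in polar coordinates.

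**Damek and Mentemeier [DM]** found the exact order of the joint tail under further assumptions. Their Proposition 3.3 is the simplest earlier route to asymptotic independence that I know. It goes through estimates for the mixed moments $\mathbb E|X_1|^{\xi_1\alpha_1}|X_2|^{\xi_2\alpha_2}$. As stated, it assumes $\mathbb E|A_1|^{\alpha_1}|A_2|^{\alpha_2}<\infty$ and similar conditions involving $\mathbf Q$. In the model of [MW] this requires $\mathbb E|M|^{\alpha_1+\alpha_2}<\infty$, which [MW] do not assume.

My comparison with the independence proofs in [D] and [DM] rests on those papers' statements and their own outlines.

### 1.3 What is new

The contribution is the proof. The generality of Theorem 1 is essentially that of [D], and I do not recover the rates of [D, DM], which are not part of the theorem of [MW]. To my knowledge, the following two arguments are new for this problem.

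1. **Asymptotic independence by a maximum principle (Section 2).** The argument applies the equation once. It uses no series expansion, stopping time, change of measure or moment estimate for $\mathbf X_0$.

2. **A single block by reduction to one dimension (Section 3, Step 2).** An auxiliary uniform variable encodes the direction of the vector in a real random variable, to which Goldie's scalar theorem applies directly. This replaces the multivariate theorem of [BDGHU] and its extension in [D].

The saving over the mixed-moment method is the following. That method must prove that a mixed moment with $\xi_1+\xi_2\ge1$ is finite. The marginals do not give this, since $\mathbb E|X_i|^{\alpha_i}=\infty$, and cross terms between $A_1X_1$ and $Q_2$ must be controlled. Our constant $K$ is finite directly from the marginal tails, and the additive term drops out of it.

Some ingredients are familiar. The number $\rho$ in Section 2 is a Hellinger affinity, and the inequality $\rho<1$ also appears in [DM, Lemma 3.1]. Passing an independent factor through a tail by domination is the idea of Breiman's lemma [B]. Hölder test functions are used in [BDGHU, D]. Steps 1 and 3 of Section 3 are direct versions of arguments in [MW] and [JS].

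### 1.4 The two quoted results

Both concern real random variables only.

**(KG) Kesten–Goldie theorem** [G, Theorem 4.1]. Let $N$ be $\kappa$-critical and $\mathbb E|B|^\kappa<\infty$. Let $R\overset d=NR+B$, with $R$ independent of $(N,B)$. Then $u^\kappa\mathbb P(\pm R>u)\to C_\pm\in[0,\infty)$. If $\mathbb P(Nx+B=x)<1$ for all $x$, then $C_++C_->0$.

**(IR) Implicit renewal theorem** [G, Theorem 2.3 with $\kappa=1$]. Let $N$ be $1$-critical and let $R$ be independent of $N$. Suppose that, for both signs,
$$\int_0^\infty\big|\mathbb P(\pm R>u)-\mathbb P(\pm NR>u)\big|\,du<\infty .$$
Then $u\,\mathbb P(R>u)$ and $u\,\mathbb P(R<-u)$ have finite limits as $u\to\infty$.

The first assertion of Theorem 1(a) is (KG). It gives a constant $C$ such that
$$\mathbb P(|X_i|^{\alpha_i}>u)\le C/u\qquad\text{for all }u>0\text{ and all }i. \tag{1}$$
Section 2 uses only this upper bound. Section 5 shows that the bound also has a short elementary proof.

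## 2. Asymptotic independence

Applied to any two coordinates in different blocks, the next proposition completes the proof of Theorem 1(a).

**Proposition 2.** Let
$$(X_1,X_2)\overset d=(A_1X_1+Q_1,\ A_2X_2+Q_2),$$
with $(X_1,X_2)$ independent of $(A_1,A_2)$. For $i=1,2$, assume (1), $\mathbb E|A_i|^{\alpha_i}=1$ and $\mathbb E|Q_i|^{\alpha_i}<\infty$. If $\mathbb P(|A_1|^{\alpha_1}\ne|A_2|^{\alpha_2})>0$, then
$$u\,\mathbb P\big(|X_1|^{\alpha_1}>u,\ |X_2|^{\alpha_2}>u\big)\to0 .$$

**Proof.** Put $V_i=|A_i|^{\alpha_i}$. Then
$$\rho:=\mathbb E\sqrt{V_1V_2}=1-\tfrac12\,\mathbb E\big(\sqrt{V_1}-\sqrt{V_2}\big)^2<1 .$$
Fix $\lambda>1$ with $\lambda\rho<1$. For $s_1,s_2\ge0$ let
$$h_u(s_1,s_2)=u\,\mathbb P\big(s_1|X_1|^{\alpha_1}>u,\ s_2|X_2|^{\alpha_2}>u\big).$$
By (1), $h_u(s_1,s_2)\le C\min(s_1,s_2)\le C\sqrt{s_1s_2}$. So there is a least constant $K\in[0,C]$ such that
$$\limsup_{u\to\infty}h_u(s_1,s_2)\le K\sqrt{s_1s_2}\qquad\text{for all }s_1,s_2\ge0. \tag{2}$$

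Fix $s_1,s_2>0$. If $s_i|A_iX_i+Q_i|^{\alpha_i}>u$, the triangle inequality gives
$$\lambda s_iV_i|X_i|^{\alpha_i}>u\qquad\text{or}\qquad |Q_i|>(1-\lambda^{-1/\alpha_i})(u/s_i)^{1/\alpha_i}.$$
The second event has probability $o(1/u)$, because $\mathbb E|Q_i|^{\alpha_i}<\infty$. The fixed-point equation and independence therefore give
$$h_u(s_1,s_2)\le\mathbb E\,h_u(\lambda s_1V_1,\lambda s_2V_2)+o(1).$$
The integrand is bounded by the integrable variable $C\lambda\sqrt{s_1s_2V_1V_2}$. Apply the reverse Fatou lemma along an arbitrary sequence $u\to\infty$, and then (2):
$$\limsup_{u\to\infty}h_u(s_1,s_2)\le\lambda\rho K\sqrt{s_1s_2}.$$
By minimality, $K\le\lambda\rho K$. Hence $K=0$ and $h_u(1,1)\to0$. ∎

## 3. Regular variation: proof of Theorem 1(b)

Write $x^{\langle p\rangle}=\operatorname{sgn}(x)|x|^p$, and let $Y=(X_i^{\langle\alpha_i\rangle})_{i\le d}$. Then $\|Y\|=\|\mathbf X_0\|_\alpha$. Let $Y^{(\ell)}$ be $Y$ with the coordinates outside $I_\ell$ replaced by zero. For $y\ne0$ put $\hat y=y/\|y\|$. Define measures on $S$ by
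$$\sigma_u=u\,\mathbb P\big(\|Y\|>u,\ \hat Y\in\cdot\,\big),\qquad \sigma^{(\ell)}_u=u\,\mathbb P\big(\|Y^{(\ell)}\|>u,\ \widehat{Y^{(\ell)}}\in\cdot\,\big).$$
By (1), their masses are at most $dC$.

Call $f:S\to[-1,1]$ a *test function* if it is $1$-Lipschitz. The sphere is compact, and multiples of test functions are dense in $C(S)$. So a family of measures on $S$ with bounded mass converges weakly as soon as the integral of every test function converges.

For a test function $f$, set $F_u(y)=f(\hat y)\mathbf 1\{\|y\|>u\}$, with $F_u(0)=0$.

### Step 1. Separating the blocks

Fix $0<\varepsilon<1$. Let $E_u$ be the event that $\|Y^{(\ell)}\|>\varepsilon u$ for at least two values of $\ell$. By part (a) and a union bound, $\mathbb P(E_u)=o(1/u)$.

On $\{\|Y\|>u\}\setminus E_u$, exactly one $\ell$ has $\|Y^{(\ell)}\|>u$. For this $\ell$ we have $\|Y\|=\|Y^{(\ell)}\|$ and $\|\hat Y-\widehat{Y^{(\ell)}}\|\le\varepsilon$. On $\{\|Y\|\le u\}$, both $F_u(Y)$ and all the $F_u(Y^{(\ell)})$ vanish. Therefore
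$$u\,\mathbb E\Big|F_u(Y)-\sum_\ell F_u(Y^{(\ell)})\Big|\le\varepsilon dC+(r+1)\,u\,\mathbb P(E_u).$$
Letting $u\to\infty$ and then $\varepsilon\to0$ gives
$$\int f\,d\sigma_u-\sum_\ell\int f\,d\sigma_u^{(\ell)}\longrightarrow0. \tag{3}$$

### Step 2. A single block

We show that each $\sigma_u^{(\ell)}$ converges weakly. For a block with one element this is just (KG), so the bivariate Theorem 1.1 of [MW] does not need this step.

Put $U=\operatorname{diag}(A_i^{\langle\alpha_i\rangle})$. By stationarity,
$$Y\overset d=UY+D,\qquad D_i:=(A_iX_i+Q_i)^{\langle\alpha_i\rangle}-(A_iX_i)^{\langle\alpha_i\rangle}.$$
As in [G], subadditivity and the mean value theorem give, respectively,
$$|D_i|\le\begin{cases}2|Q_i|^{\alpha_i},&\alpha_i\le1,\\[2pt] \alpha_i\,(|A_i|+|Q_i|)^{\alpha_i}\,(1+|X_i|)^{\alpha_i-1},&\alpha_i>1.\end{cases} \tag{4}$$
Now $X_i$ is independent of $(A_i,Q_i)$, and (1) gives $\mathbb E|X_i|^p<\infty$ for $0<p<\alpha_i$. Hence $\mathbb E\|D\|<\infty$.

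For the rest of this step, discard all coordinates outside $I_\ell$. The diagonal entries of $U$ then have a common modulus $V$.

Let $f$ be a test function. Its even and odd parts in any one coordinate are again test functions. By linearity, we may therefore assume that $f$ is odd in each coordinate of some set $J\subset I_\ell$ and even in each of the others.

Let $\xi$ be uniform on $(0,1)$ and independent of everything else. Define $G(0)=0$ and
$$G(y)=\|y\|\,\operatorname{sgn}\big(f(\hat y)\big)\,\mathbf 1\{\xi<|f(\hat y)|\},\qquad N=V\prod_{j\in J}\operatorname{sgn}A_j,\qquad R=G(Y).$$
The variable $N$ is $1$-critical because $|N|=V$, and it is independent of $R$. The parity of $f$ gives $G(Uy)=NG(y)$; when $V=0$, both sides vanish.

Let $F_u^\pm$ be the positive and negative parts of $F_u$. Averaging over $\xi$ gives
$$\mathbb P(\pm R>u)=\mathbb E F_u^\pm(Y)=\mathbb E F_u^\pm(UY+D),\qquad \mathbb P(\pm NR>u)=\mathbb E F_u^\pm(UY). \tag{5}$$
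For $\|y\|\ge\|w\|>0$, splitting the integral at $u=\|w\|$ yields
$$\int_0^\infty|F_u^\pm(y)-F_u^\pm(w)|\,du\le\|w\|\,\|\hat y-\hat w\|+\big(\|y\|-\|w\|\big)\le3\|y-w\|.$$
The last inequality uses $\big\|\,\|w\|\hat y-w\big\|\le(\|y\|-\|w\|)+\|y-w\|$. The bound $3\|y-w\|$ clearly also holds when $w=0$.

By (5), both integrals in (IR) are thus at most $3\,\mathbb E\|D\|<\infty$. Hence
$$\int f\,d\sigma_u^{(\ell)}=u\,\mathbb P(R>u)-u\,\mathbb P(R<-u)$$
converges. So $\sigma_u^{(\ell)}$ converges weakly to a finite measure $\sigma^{(\ell)}$ on $S_\ell$.

### Step 3. The spectral tail process

By (3) and Step 2, $\sigma_u$ converges weakly to $\sigma=\sum_\ell\sigma^{(\ell)}$. Its total mass is
$$c=\lim_{u\to\infty}u\,\mathbb P(\|\mathbf X_0\|_\alpha>u)\ge a_1>0.$$
The vector $T=\|\mathbf X_0\|_\alpha^{-1/\alpha}\mathbf X_0$ is the image of $\hat Y$ under $s\mapsto(s_i^{\langle1/\alpha_i\rangle})_{i\le d}$. This map is continuous and preserves each $S_\ell$. So, given $\|\mathbf X_0\|_\alpha>u$, the vector $T$ converges in law to a vector $\Theta_0$ with values in $\bigcup_\ell S_\ell$.

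Iterating the recursion gives $\mathbf X_k=\mathbf A_k\cdots\mathbf A_1\mathbf X_0+\mathbf Z_k$, where the family $(\mathbf A_k,\mathbf Z_k)_{1\le k\le t}$ is independent of $\mathbf X_0$. Diagonal matrices commute with the scaling, so
$$\|\mathbf X_0\|_\alpha^{-1/\alpha}\mathbf X_k=\mathbf A_k\cdots\mathbf A_1T+\|\mathbf X_0\|_\alpha^{-1/\alpha}\mathbf Z_k .$$
Given $\|\mathbf X_0\|_\alpha>u$, that family keeps its law and remains independent of $T$. The last term has norm at most $\|u^{-1/\alpha}\mathbf Z_k\|$, so it tends to zero in probability. Slutsky's lemma gives joint convergence to $(\mathbf A_k\cdots\mathbf A_1\Theta_0)_{0\le k\le t}$, with $\Theta_0$ independent of the matrices. This proves Theorem 1. ∎

## 4. The theorem of Mentemeier and Wintenberger

In [MW], $A_i=b_i+c_iM$. Their assumptions include:

- (A2): $\mathbb E|A_i|^{\alpha_i}=1$;
- (A3): $M$ and $\mathbf Q$ have finite moments of order $\alpha_i+\epsilon$;
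- (A4): $\log|A_i|$ is non-arithmetic;
- (A5): $\mathbb P(A_ix+Q_i=x)<1$ for all $x$.

These imply (H).

They group together the coordinates with equal pairs $(b_i,c_i)$. Any two coordinates from different groups, suitably ordered, are assumed to satisfy one of the following:

- **Case I′:** $b_i=b_j=0$ and $c_j>c_i>0$, with $M$ real-valued.
- **Case II′:** $b_j\ge b_i>0$, $c_j>c_i>0$ and $c_j/c_i\ge b_j/b_i$, with $M>0$ a.s.

We check that their groups are our blocks. Coordinates in the same group clearly share a block. Suppose that $i,j$ from different groups share a block. Then $|A_j|=|A_i|^p$ a.s., with $p=\alpha_i/\alpha_j$, so
$$(p-1)\log|A_i|=\log|A_j/A_i|>0\qquad\text{a.s. on }\{A_i\ne0\}.$$
In Case I′, $\log|A_j/A_i|=\log(c_j/c_i)$. Thus $\log|A_i|$ is constant on $\{A_i\ne0\}$, contradicting (A4). In Case II′, $A_i>0$ a.s. Thus either $A_i>1$ a.s. or $A_i<1$ a.s., contradicting (A2).

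The three statements of [MW] now follow.

- **Theorem 6.1** says that $(\mathbf X_t)$ is VSRV, that $\Theta_0$ is supported on $\bigcup_\ell S_\ell$, and that $\Theta_t=\mathbf A_t\Theta_{t-1}$. This is Theorem 1.

- **Theorem 4.1** concerns $d=2$, positive $M,Q_1,Q_2$, $c_1>0$ and $c_2/c_1>b_2/b_1\ge1$, with the convention $0/0=1$. These conditions imply Case I′ or II′. Its conclusion $u\,\mathbb P(X_1>u^{1/\alpha_1},X_2>u^{1/\alpha_2})\to0$ is Theorem 1(a).

- **Theorem 1.1** says that, in the same setting, $\mathbf X_0$ is VSRV and $\Theta_0\in\{(1,0),(0,1)\}$ a.s. This follows from Theorem 1(b), because $\mathbf X_0$ has positive coordinates. The two points have probabilities $a_1/(a_1+a_2)$ and $a_2/(a_1+a_2)$.

We have not used their ratio condition (A6), the independence of $M$ and $\mathbf Q$, or the inequality $c_j/c_i\ge b_j/b_i$.

## 5. Complement: the bound (1) without renewal theory

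This section is not needed for Theorem 1. It shows that the joint-tail estimate can be proved without either of the quoted theorems.

**Proposition 3.** Let $X$ have the stationary law of the scalar recursion with coefficients $(A,Q)$. Assume $\mathbb E|A|^\alpha=1$, $\mathbb P(|A|\ne1)>0$ and $\mathbb E|Q|^\alpha<\infty$. Then $\sup_{u>0}u\,\mathbb P(|X|^\alpha>u)<\infty$.

**Proof.** For $0<p<\alpha$, strict Jensen gives $\mathbb E|A|^p<1$. The series defining $X$ then gives $\mathbb E|X|^p<\infty$, by subadditivity if $p\le1$ and by Minkowski's inequality otherwise.

Take $X$ independent of $(A,Q)$, and put $W=|X|^\alpha$ and $V=|A|^\alpha$. By (4),
$$W\overset d=|AX+Q|^\alpha\le VW+|D|,\qquad \mathbb E|D|<\infty.$$
The function $\phi(w)=u\log(1+w/u)$ is increasing and $1$-Lipschitz on $[0,\infty)$. Both $\phi(W)$ and $\phi(VW)$ are integrable, since $W$ and $VW$ have finite moments of order $1/2$. Hence
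$$\mathbb E|D|\ge\mathbb E\phi(W)-\mathbb E\phi(VW)=u\,\mathbb E\,\psi\Big(\frac{W}{u+W}\Big),\qquad \psi(s):=-\mathbb E\log(1-s+sV).$$
The function $\psi$ is convex on $[0,1)$ and vanishes at $0$. It is positive on $(0,1)$ by strict Jensen, and hence increasing. Therefore
$$u\,\mathbb P(W>u)\le\mathbb E|D|\,/\,\psi(1/2).\qquad∎$$

Propositions 2 and 3 together give an elementary proof of Theorem 4.1 of [MW]. They show that the joint tail is $o(1/u)$ whenever $\mathbb E|A_i|^{\alpha_i}=1$, $\mathbb P(|A_i|\ne1)>0$ and $\mathbb E|Q_i|^{\alpha_i}<\infty$ for $i=1,2$, and $\mathbb P(|A_1|^{\alpha_1}\ne|A_2|^{\alpha_2})>0$. Neither non-arithmeticity nor a logarithmic moment is required for this.

## References

[B] L. Breiman, On some limit theorems similar to the arc-sin law, *Theory Probab. Appl.* 10 (1965), 323–331.

[BDGHU] D. Buraczewski, E. Damek, Y. Guivarc'h, A. Hulanicki and R. Urban, Tail-homogeneity of stationary measures for some multidimensional stochastic recursions, *Probab. Theory Related Fields* 145 (2009), 385–420.

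[D] E. Damek, Stochastic recurrence equation with diagonal matrices, arXiv:2106.11243.

[DM] E. Damek and S. Mentemeier, Hidden regular variation for stochastic recursions with diagonal matrices, arXiv:2510.23130.

[G] C. M. Goldie, Implicit renewal theory and tails of solutions of random equations, *Ann. Appl. Probab.* 1 (1991), 126–166.

[JS] A. Janssen and J. Segers, Markov tail chains, *J. Appl. Probab.* 51 (2014), 1133–1153.

[K] H. Kesten, Random difference equations and renewal theory for products of random matrices, *Acta Math.* 131 (1973), 207–248.

[MW] S. Mentemeier and O. Wintenberger, Asymptotic independence *ex machina*: extreme value theory for the diagonal SRE model, *J. Time Series Anal.* 43 (2022); arXiv:1907.10379. Theorem numbers refer to the arXiv version.
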